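\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\af}{\mathfrak a}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\uf}{\mathfrak u}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Cc}{\mathcal C}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Hilbert series over Lie algebroids by counting weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K\"allstr\"om and Tadesse that a local system over a Lie algebroid has a rational Hilbert series and a quasi-polynomial Hilbert--Samuel function. Finite generation of algebras of covariants is not needed. Weyl's character formula turns the series into an alternating sum of ordinary Hilbert series over one monomial algebra, which also supplies an explicit denominator. A supplement removes the local system hypothesis.
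\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(A,\m)$ be a noetherian local algebra over an algebraically closed field $k$ of characteristic $0$, with $A/\m=k$. Let $\g_A$ be a Lie algebroid over $A$, for instance the derivations tangent to a complex analytic singularity, and let $M$ be a $\g_A$-module, finitely generated over $A$. We write $\ell$ for length over $\g_A$. A proper $\g_A$-stable ideal $J$ is a {\it defining ideal} for $M$ if $\ell(M/JM)<\infty$. To such an ideal K\"allstr\"om and Tadesse \cite{KT} attach the {\it Hilbert series}
\[
H^J_M(t)=\sum_{n\geq 0}\ell(J^nM/J^{n+1}M)\,t^n .
\]

Let $J_m$ be the largest proper stable ideal. If a module $E$ is killed by $J_m$, then a finite-dimensional Lie algebra $\g_k$, the {\it fibre Lie algebra}, acts on $E/\m E$, and $E$ is called a {\it local system} if
\begin{equation}\tag{L}
\ell(E)=\ell_{\g_k}(E/\m E).
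\end{equation}
One calls $M$ a {\it local system along $J_m$} if every $J_m^iM/J_m^{i+1}M$ satisfies (L). Our purpose is to give a simple proof of the main theorem of \cite{KT}, whose precise form is stated in Section~\ref{sec-main}.

\begin{introthm}
If $J$ is a defining ideal for $M$ and $M$ is a local system along $J_m$, then $H^J_M(t)$ is rational, and $\ell(M/J^{n+1}M)$ agrees for large $n$ with a quasi-polynomial whose leading coefficient is constant.
\end{introthm}

Condition (L) reduces the theorem to a statement about a graded module with an action of $\g_k$. The proof in \cite[\S 3]{KT} then shows that the highest weight vectors form a finitely generated module. For this it makes the action semisimple by an infinite sequence of filtrations, constructs Cartan's algebra containing each simple module once, and applies Hilbert's finiteness theorem (see \cite{K}) to the tensor product with that algebra, following Hadziev \cite{Ha}. The shorter treatments of the analogous statement for groups in \cite[Th.~3.28, Cor.~3.29]{P} and \cite[\S 3]{DD} rest on the same finite generation theorem.

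We keep the reduction to the fibre and replace everything after it by two observations. First, the length of a finite-dimensional $\g_k$-module $X$ is
\[
\sum_{w\in W}\sgn(w)\dim X_{\geq \rho-w\rho},
\]
where $X_{\geq\nu}$ is the sum of the weight spaces $X_\mu$ of a Levi subalgebra for which $\mu-\nu$ is dominant. Second, the truncation $N_{\geq\nu}$ of a finitely generated graded module over a polynomial ring becomes a single homogeneous component after variables are adjoined, and so it is noetherian over a monomial algebra. Each takes a few lines, and the Hilbert--Serre theorem then finishes the proof. The closest precedents known to us are Berele's work on multiplicity series for $\mathrm{GL}_d$ \cite{Be1,Be2} and an argument of Derksen for rings of invariants \cite{De}; see Remark~\ref{credit}.

In Section~\ref{sec-prelim} we recall the definitions and prove the two facts about Lie algebroids that are needed. Section~\ref{sec-hilb} completes the proof. No result of \cite{KT} is used, and neither is the Jacobian condition imposed there on $A$; the allowed rings of \cite{KT} are among the rings above.

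Section~\ref{sec-general} is a supplement, on which the preceding proof does not depend. At the price of quoting more theory, it shows that the same count of weights proves the theorem without (L).

\section{Lie algebroids, fibres and defining ideals}\label{sec-prelim}
\subsection{Modules and their fibres}
A {\it Lie algebroid} is a finitely generated $A$-module $\g_A$ with a $k$-linear Lie bracket and an $A$-linear Lie homomorphism $\g_A\to\Der_k A$, such that $[\delta,a\eta]=\delta(a)\eta+a[\delta,\eta]$. By a {\it $\g_A$-module} we mean a finitely generated $A$-module $E$ with an action of the $k$-Lie algebra $\g_A$ such that
\[
(a\delta)e=a(\delta e),\qquad \delta(ae)=\delta(a)e+a\,\delta e
\qquad (a\in A,\ \delta\in\g_A,\ e\in E).
\]
An ideal is {\it stable} if it is a $\g_A$-submodule of $A$. The sum $J_m$ of all proper stable ideals lies in $\m$, so it is the largest one. Put $R=A/J_m$ and $\gr^iE=J_m^iE/J_m^{i+1}E$, and let $\Cc$ be the category of $\g_A$-modules killed by $J_m$.

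The finitely generated $R$-module $\g=\Ker(\g_A/J_m\g_A\to\Der_kR)$ is a Lie algebra over $R$, and it acts $R$-linearly on every $E\in\Cc$. Hence the {\it fibre Lie algebra} $\g_k=\g/\m\g$ has finite dimension and acts on the {\it fibre} $F(E)=E/\m E$.

\begin{lemma}\label{free}
Every $E\in\Cc$ is free over $R$ and has finite length. It is a local system if and only if all its composition factors have simple fibres.
\end{lemma}
\begin{proof}
Choose a minimal set of generators $e_i$ of $E$. The coefficients of all relations $\sum a_ie_i=0$ generate an ideal $I\subset\m$. Write $\delta e_j=\sum_i b_{ij}e_i$. Applying $\delta$ to a relation gives a relation with coefficients $\delta(a_i)+\sum_jb_{ij}a_j$, so $\delta(a_i)\in I$. Thus $I$ is stable and $I\subset J_m$, which says that $E$ is free over $R$.

It follows that $F$ is exact on $\Cc$ and kills no non-zero object. Hence $\ell(E)\leq\dim F(E)$, and $\ell_{\g_k}(F(E))$ is the sum of the positive integers $\ell_{\g_k}(F(L))$ over the composition factors $L$ of $E$.
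\end{proof}

\subsection{Defining ideals}
Let $J$ be a proper stable ideal and $M$ a $\g_A$-module, and put $M^n=J^nM/J^{n+1}M$.

\begin{lemma}\label{defining}
\begin{enumerate}
\item $J$ is defining for $M$ if and only if $J_m^cM\subset JM$ for some $c$. In that case every $M^n$ is killed by $J_m^c$ and has finite length.
\item If $J$ is defining for $M$ and $M$ is a local system along $J_m$, then every $M^n$ is a local system along $J_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): A module $E$ killed by a power of $J_m$ has finite length, by Lemma~\ref{free} applied to the $\gr^iE$. Conversely, if $\ell(E)<\infty$, the chain $J_m^iE$ is stationary and reaches $0$ by Nakayama's lemma. Taking $E=M/JM$ gives the equivalence, and multiplying the inclusion by $J^n$ gives $J_m^cM^n=0$.

(2): Iterating the inclusion gives $J_m^{c(n+1)}M\subset J^{n+1}M$. So each composition factor of $M^n$ is a composition factor of some $\gr^iM$, and Lemma~\ref{free} applies.
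\end{proof}

In particular, a defining ideal for $A$ is defining for every $M$, and $J_m$ is the maximal defining ideal in the sense of \cite{KT}. Versions of Lemma~\ref{free} and Lemma~\ref{defining}, (1), are in \cite[\S 2]{KT}.

\section{Hilbert series}\label{sec-hilb}
Call a power series {\it nice} if it has the form
\begin{equation}\label{nice}
\frac{f(t)}{\prod_{i=1}^s(1-t^{n_i})},\qquad f\in\Z[t],\quad n_i\geq 1.
\end{equation}
We use the Hilbert--Serre theorem in the following form \cite[Prop.~10.7, Th.~11.1]{AM}. A noetherian graded ring $B=\bigoplus_{n\geq0}B^n$ with $B^0=k$ is generated over $k$ by finitely many homogeneous elements, of positive degrees $n_1,\dots,n_s$, and $\sum\dim(Q^n)t^n$ has the form \eqref{nice} for every finitely generated graded $B$-module $Q=\bigoplus_{n\geq 0}Q^n$.

\subsection{Graded modules over Lie algebras}
We write $S(V)$ for the symmetric algebra of $V$. Upper indices denote degrees and lower indices denote weights.

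\begin{theorem}\label{lie}
Let $\af$ be a Lie algebra and $V$ an $\af$-module, both of finite dimension over $k$. Let $N=\bigoplus_{n\geq0}N^n$ be a finitely generated graded $S(V)$-module, where the $N^n$ are $\af$-modules and the products $V\otimes N^n\to N^{n+1}$ are $\af$-linear. Then $\sum\ell_\af(N^n)t^n$ is nice.
\end{theorem}

We need two textbook facts. The first is that $\af$ is the sum of its radical and a semisimple subalgebra $\sfr$, and that the radical acts by scalars on every simple finite-dimensional $\af$-module \cite[\S 6, Th.~5; \S 5, Th.~1]{Bo}. Such a module therefore remains simple over $\sfr$.

Choose a Cartan subalgebra and simple roots for $\sfr$, and identify the weight lattice with $\Z^r$ by means of the fundamental weights. Order $\Z^r$ coordinatewise, so that $\mu\geq0$ means that $\mu$ is dominant. Let $W$ be the Weyl group and $\rho=(1,\dots,1)$; if $\sfr=0$, then $r=0$ and $W=1$. Every finite-dimensional $\sfr$-module $X$ is the direct sum of its weight spaces $X_\mu$. The second fact is Weyl's character formula \cite[\S 24.3]{Hu}: if $X$ is simple with highest weight $\lambda\geq 0$, then
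\begin{equation}\label{weyl}
\sum_{w\in W}\sgn(w)\sum_\mu\dim(X_\mu)\,e^{\mu+w\rho}
=\sum_{w\in W}\sgn(w)\,e^{w(\lambda+\rho)} .
\end{equation}

For any $\Z^r$-graded space $X$ we put $X_{\geq\nu}=\bigoplus_{\mu\geq\nu}X_\mu$.

\begin{lemma}\label{length}
For every finite-dimensional $\af$-module $X$,
\[
\ell_\af(X)=\sum_{w\in W}\sgn(w)\dim X_{\geq\rho-w\rho}.
\]
\end{lemma}
\begin{proof}
Both sides are additive in short exact sequences, so we may assume that $X$ is simple over $\af$, hence over $\sfr$. In \eqref{weyl}, add the coefficients of all $e^\nu$ with $\nu\geq\rho$. On the left we get the sum in the lemma. On the right we get $1$, because $\lambda+\rho$ is strictly dominant and so $w(\lambda+\rho)$ is dominant only for $w=1$.
\end{proof}

\begin{lemma}\label{slack}
Let $S$ be a polynomial ring over $k$ in finitely many variables, each having a weight in $\Z^r$, and let $N$ be a finitely generated $\Z^r$-graded $S$-module. Then $S_{\geq0}$ is a noetherian ring, and every $N_{\geq\nu}$ is a finitely generated $S_{\geq0}$-module.
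\end{lemma}
\begin{proof}
Put $\tilde S=S[y_1,\dots,y_r]$ and $\tilde N=N[y_1,\dots,y_r]$, where the weight of $y_i$ is minus the $i$th unit vector. Then
\[
\tilde N_\nu=\bigoplus_{\mu\geq\nu}N_\mu\,y^{\mu-\nu},
\]
so setting all $y_i=1$ identifies the ring $\tilde S_0$ with $S_{\geq0}$ and its module $\tilde N_\nu$ with $N_{\geq\nu}$. For an $\tilde S_0$-submodule $Q\subset\tilde N_\nu$, comparison of weights gives
\[
\tilde SQ\cap\tilde N_\nu=Q .
\]
By Hilbert's basis theorem $\tilde N$ is noetherian over $\tilde S$. Hence $\tilde N_\nu$ is noetherian over $\tilde S_0$. The case $N=S$, $\nu=0$ shows that $\tilde S_0$ is a noetherian ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
A basis of weight vectors of $V$ makes $S=S(V)$ and $N$ satisfy the hypotheses of Lemma~\ref{slack}. The ring $S_{\geq0}$ and the modules $N_{\geq\nu}$ are also graded by degree, and the degree zero part of $S_{\geq 0}$ is $k$. By Lemma~\ref{length},
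\begin{equation}\label{alternating}
\sum_{n\geq0}\ell_\af(N^n)t^n
=\sum_{w\in W}\sgn(w)\sum_{n\geq0}\dim(N^n_{\geq\rho-w\rho})\,t^n .
\end{equation}
By Lemma~\ref{slack} and the Hilbert--Serre theorem, each inner sum has the form \eqref{nice}, where the $n_i$ are the degrees of generators of $S_{\geq0}$.
\end{proof}

\begin{remark}\label{credit}
Extracting multiplicities by multiplying a character by the Weyl denominator is classical; compare Brion's integral formula for the Hilbert series of an algebra of covariants \cite{Br}. Berele \cite{Be1,Be2} used this device to prove that the multiplicity series of a symmetric rational function with binomial denominators is again rational. His argument, for $\mathrm{GL}_d$, goes through the Elliott--MacMahon theory of linear Diophantine systems; see \cite[\S 1]{BBDGK}. Derksen \cite[\S 3]{De} writes the Hilbert series of an ideal of invariants as an alternating sum of series over the invariants of a maximal torus, and \eqref{alternating} is the analogue for lengths. In Lemma~\ref{slack}, the $y_i$ are the usual slack variables, and extending and contracting a submodule is the standard argument going back to Hilbert.
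\end{remark}

\subsection{Local systems}\label{sec-main}
The theorem is stated twice in \cite{KT}, with the hypothesis on $M$ in the introduction and on the $M^n$ in \S 3.5. We cover both.

\begin{theorem}\label{main}
Let $J$ be a defining ideal for the $\g_A$-module $M$. Assume that $M$ is a local system along $J_m$, or that every $M^n=J^nM/J^{n+1}M$ is.
\begin{enumerate}
\item The series $H^J_M(t)$ is a rational function of the form \eqref{nice}.
\item For large $n$ the function $\chi(n)=\ell(M/J^{n+1}M)$ is a quasi-polynomial
\[
\chi(n)=\frac{e}{d!}\,n^d+g(n),
\]
where $e\in\Q$ is a constant and $g$ is a quasi-polynomial of degree less than $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1): By Lemma~\ref{defining}, in either case all $\gr^iM^n$ are local systems, and there is a $c$ with $J_m^cM^n=0$ for all $n$. Put
\begin{equation}\label{fibre}
E^n=\bigoplus_{0\leq i<c}\gr^iM^n,\qquad N^n=F(E^n),\qquad V=F(J/J_mJ)=J/\m J .
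\end{equation}
The module $\bigoplus M^n$ is finitely generated over the noetherian ring $\bigoplus J^n/J^{n+1}$. So is $\bigoplus E^n$, being a direct sum of $c$ of its subquotients. Modulo $\m$ this ring is a quotient of $S(V)$, so $N=\bigoplus N^n$ is finitely generated over $S(V)$. By the Leibniz rule the products
\begin{equation}\label{product}
J/J_mJ\otimes_RE^n\longrightarrow E^{n+1}
\end{equation}
commute with $\g_A$, hence the products $V\otimes N^n\to N^{n+1}$ commute with $\g_k$. Finally, (L) gives
\[
\ell(M^n)=\ell(E^n)=\ell_{\g_k}(N^n),
\]
and (1) follows from Theorem~\ref{lie}.

(2): We may assume $M\neq0$. Let $p\geq 1$ be a common multiple of the $n_i$. By (1),
\[
\sum_{n\geq0}\chi(n)t^n=\frac{H^J_M(t)}{1-t}=\frac{\sum_ah_at^a}{(1-t^p)^{s+1}}
\]
with finitely many non-zero integers $h_a$. For $0\leq j<p$ and large $q$ this gives
\begin{equation}\label{binomial}
\chi(pq+j)=\sum_ih_{pi+j}\binom{q-i+s}{s}.
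\end{equation}
Thus there are polynomials $\phi_j$ over $\Q$ with $\chi(n)=\phi_j(n)$ for large $n\equiv j \pmod p$. Since $\chi$ is positive and non-decreasing, for such $n$ we have
\[
0<\phi_0(n-j)\leq\phi_j(n)\leq\phi_0(n-j+p).
\]
Hence all the $\phi_j$ have the same leading term.
\end{proof}

\begin{remark}
\begin{enumerate}
\item For the $n_i$ one can take the degrees of the minimal generators of the monoid of monomials of dominant weight in $S(J/\m J)$. They are computed from the weights of $J/\m J$ and do not depend on $M$.
\item In \cite{KT} the quasi-polynomial is said to have integer coefficients. As for ordinary Hilbert polynomials, this has to be read in terms of binomial coefficients, and it is then \eqref{binomial}.
\end{enumerate}
\end{remark}

\begin{example}
Let $A=\mathbf C\{x_1,x_2,x_3\}$, and let $\g_A$ consist of the derivations tangent to the cone $x_1^2+x_2^2+x_3^2=0$. It is generated by the Euler field and the rotations, so $J_m=\m$, every module is a local system along $J_m$, and $\g_k\cong\mathbf C\oplus\mathfrak{sl}_2$. For $J=\m$ the space $V$ has a basis $u,v,z$ of weights $2,0,-2$, and $S_{\geq0}=\mathbf C[u,v,uz]$. Therefore $(1-t)^2(1-t^2)H^\m_M(t)$ is a polynomial for every $M$. For $M=A$ we have $N=S$ and $S_{\geq2}=uS_{\geq0}$, so \eqref{alternating} gives
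\[
H^\m_A(t)=\frac{1-t}{(1-t)^2(1-t^2)},\qquad
\chi(n)=\Big\lfloor\frac{(n+2)^2}{4}\Big\rfloor .
\]
\end{example}

\section{Modules that are not local systems}\label{sec-general}
A remark in \cite[\S 3.5]{KT} announces that (L) can be removed by a Tannakian argument, over any local ring. We know of no published proof. Here we follow that suggestion, keeping our assumptions on $A$ and $k$.

\begin{theorem}\label{general}
The conclusions of Theorem~\ref{main} hold for every $\g_A$-module $M$ and every defining ideal $J$ for $M$.
\end{theorem}

The fibre Lie algebra will be replaced by an algebraic group, which may be disconnected. Modules over algebraic groups are assumed to be rational.

\begin{proposition}\label{group}
Theorem~\ref{lie} holds with a linear algebraic group $G$ over $k$ in place of $\af$.
\end{proposition}
\begin{proof}
Since the series has integer coefficients, it suffices to write it as a $\Q$-linear combination of nice series.

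The unipotent radical of $G$ acts trivially on simple modules and has a reductive complement \cite{Mo}. So we may assume that $G^\circ$ is reductive, and then all $G$-modules are semisimple. Choose a maximal torus and a Borel subgroup $T\subset B\subset G^\circ$, and let $\uf$ and $\uf^-$ be the sums of the positive and of the negative root spaces. The common normalizer $H$ of $T$ and $B$ in $G$ satisfies $G=G^\circ H$ and $H^\circ=T$. Every linear algebraic group over $k$ has a finite subgroup meeting all its components \cite[Lemme~5.11]{BS}; let $\Gamma$ be such a subgroup of $H$. It permutes the dominant characters $\mu$ of $T$, with stabilizers $\Gamma_\mu$.

We claim that for a finite-dimensional $G$-module $X$,
\begin{equation}\label{orbit}
\ell_G(X)=\sum_{\mu\text{ dominant}}\frac{\ell_{\Gamma_\mu}(X^\uf_\mu)}{[\Gamma:\Gamma_\mu]} .
\end{equation}
We may take $X$ simple. Let $Y$ be a non-zero $\Gamma_\mu$-submodule of some $X^\uf_\mu$, and put $Y'=\sum_{\gamma\in\Gamma}\gamma Y$. The space $U(\uf^-)Y'$ is stable under $G^\circ$ and $\Gamma$, so it equals $X$. Since $X=X^\uf\oplus\uf^-X$, this forces $Y'=X^\uf$. Thus the weights of $X^\uf$ form one $\Gamma$-orbit, and $X^\uf_\mu=Y$ is simple. This proves \eqref{orbit}.

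By Kostant's theorem \cite[Th.~5.14]{Ko}, if $L$ is a simple $G^\circ$-module of highest weight $\lambda$, the weights of $H^i(\uf,L)$ are the $w(\lambda+\rho)-\rho$ with $w$ of length $i$. Here $\rho$ is half the sum of the positive roots. None of these weights is dominant when $i>0$. So for dominant $\mu$, the weight $\mu$ part of the cochain complex $C^i(X)=\Lambda^i\uf^*\otimes X$ is a resolution of $X^\uf_\mu$ by $\Gamma_\mu$-modules. By \eqref{orbit}, our series is then a finite $\Q$-linear combination of the series
\begin{equation}\label{piece}
\sum_{n\geq0}\ \sum_{\mu\in\Sigma}\ell_\Delta\big(C^i(N^n)_\mu\big)\,t^n,
\end{equation}
where $\Delta$ is a subgroup of $\Gamma$ and $\Sigma$ is the set of dominant $\mu$ with $\Gamma_\mu=\Delta$. By M\"obius inversion over the subgroups containing $\Delta$, we may instead take for $\Sigma$ the set of dominant $\mu$ fixed by a given subgroup $\Delta'\supset\Delta$.

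This set is defined by finitely many homogeneous linear inequalities, an equation counting as two. That is, $\Sigma=\{\mu\mid\pi(\mu)\geq0\}$ for a homomorphism $\pi$ from the character group of $T$ to some $\Z^r$. Apply Lemma~\ref{slack} with the weights $\pi(\mu)$. It shows that $Q=\bigoplus_{\mu\in\Sigma}C^i(N)_\mu$ is a finitely generated module over the finitely generated graded algebra $D=\bigoplus_{\mu\in\Sigma}S(V)_\mu$. The finite group $\Delta$ acts compatibly on both. By Noether's theorem on finite groups, $D^\Delta$ is finitely generated and $D$ is finite over it. Hence each $\Delta$-isotypic component of $Q$ is finitely generated over $D^\Delta$ and has a nice Hilbert series. Dividing these series by the dimensions of the corresponding simple $\Delta$-modules and adding gives \eqref{piece}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We use Tannaka duality \cite[Th.~2.11]{DM}: an exact faithful $k$-linear tensor functor to finite-dimensional vector spaces, defined on a rigid abelian tensor category whose unit has endomorphism ring $k$, identifies that category with the finite-dimensional representations of an affine group scheme $G$.

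By Lemma~\ref{free}, the abelian tensor category $(\Cc,\otimes_R)$ is rigid and $F$ is such a functor. An endomorphism of the unit $R$ is an element $a\in R$ killed by $\g_A$. If $a_0\in k$ is its residue, then $a-a_0$ generates a proper stable ideal of $R$, so $a=a_0$. Thus the duality applies.

Define $E^n$, $N$ and $V$ by \eqref{fibre}. The finite generation of $N$ over $S(V)$ did not use (L). The maps \eqref{product} are morphisms in $\Cc$, so the products $V\otimes N^n\to N^{n+1}$ are $G$-linear, and $\ell(M^n)=\ell(E^n)=\ell_G(N^n)$. If $N$ is generated in degrees at most $b$, then $G$ acts on all the $N^n$ through its image in $\mathrm{GL}(V\oplus N^0\oplus\dots\oplus N^b)$, which in characteristic $0$ is a linear algebraic group. Proposition~\ref{group} now gives (1), and (2) follows from (1) as before.
\end{proof}

\end{document}
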